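\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\dG}{{}^\vee G}
\DeclareMathOperator{\Ad}{Ad}
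\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DI}{DI}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Dirac series in Arthur packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the Dirac cohomology of every Arthur packet of every real reductive algebraic group. Restricting an Arthur parameter $\psi$ along $W_\bbR\to W_\bbR\times SU(2)$ gives a tempered parameter $\Delta\psi$. We prove that each member of the $L$-packet of $\Delta\psi$ occurs in the character formula of exactly one member of the Arthur packet of $\psi$, with coefficient $\pm1$, and that no other tempered representation occurs. We deduce that the two packets have the same total Dirac cohomology. As applications, we decide which Arthur packets contain Dirac series, locate the cancellation in the Dirac index, bound the multiplicities of spin lowest $K$-types, and treat the two non-compact forms of $E_8$ without a computer.
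\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper studies the \emph{Dirac series}, the irreducible unitary representations with non-zero Dirac cohomology, for all real reductive algebraic groups at once.

We begin with notation. Let $G$ be the group of real points of a connected reductive algebraic group over $\bbR$. Let $K$ be a maximal compact subgroup, and $\frg=\frk\oplus\frp$ the complexified Cartan decomposition. Fix a spin module $S_G$ for $\frp$. For a $(\frg,K)$-module $\pi$, Parthasarathy's Dirac operator $D$ acts on $\pi\otimes S_G$, and Vogan's \emph{Dirac cohomology} is
\[
H_D(\pi)=\ker D/(\ker D\cap \operatorname{im}D).
\]
We regard it as a $\frk$-module. Let $E_\gamma$ be the $\frk$-type of highest weight $\gamma$, and let $\rho_c$ be the half sum of the positive roots of $\frk$. Huang and Pand\v zi\'c \cite{HP} proved that if $\pi$ is irreducible and $E_\gamma$ occurs in $H_D(\pi)$, then $\pi$ has infinitesimal character $\gamma+\rho_c$.

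At regular integral infinitesimal character the Dirac series is well understood. It consists of the modules $A_{\mathfrak q}(\lambda)$ of \cite{VZ,Sa}, whose Dirac cohomology is given in \cite{HKP}. At singular infinitesimal character it has been studied one group at a time. For $E_{7(7)}$, Ding, Dong and Wei \cite{DDW} classified it with the software \texttt{atlas}. They found $125$ fully supported members. For $19$ of them the even and odd parts of $H_D$ cancel, and two have a spin lowest $K$-type of multiplicity two. The FPP theorem of Davis and Mason-Brown \cite{DM} now limits the infinitesimal characters that such a search must visit. It does not say which representations will be found, or what their Dirac cohomology is.

The main general source of unitary representations is Arthur's packets \cite{Ar}. Adams, Barbasch and Vogan \cite{ABV} attached a packet $\Pi_\psi(G)$ to each Arthur parameter
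\[
\psi:W_\bbR\times SL(2,\bbC)\longrightarrow {}^LG ,
\]
and Adams, Ionov, Mason-Brown and Vogan \cite{AIMV} recently completed the proof that all its members are unitary. These packets include all the special unipotent representations. We compute their Dirac cohomology.

Let $\delta:W_\bbR\to SU(2)$ be the representation induced from the character $z\mapsto z/|z|$ of $\bbC^\times$. Put
\begin{equation}\label{diag}
\Delta\psi(w)=\psi(w,\delta(w)),\qquad w\in W_\bbR .
\end{equation}
This is a tempered Langlands parameter, with the same infinitesimal character as $\Pi_\psi(G)$. Write $\Pi_{\Delta\psi}(G)$ for its $L$-packet. For irreducible $\pi$ and irreducible tempered $\tau$, let $m(\tau,\pi)$ be the coefficient of $\tau$ in the expansion of $\pi$ in standard modules. Each $\pi\in\Pi_\psi(G)$ carries a representation $\rho_\pi$ of a component group $A_\psi$. Each $\tau\in\Pi_{\Delta\psi}(G)$ carries a character $\chi_\tau$ of $A_{\Delta\psi}$, which we can pull back to $A_\psi$.

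Our first result concerns all Arthur parameters.

\begin{thm}\label{thm-A}
Let $\psi$ be an Arthur parameter for $G$.
\begin{itemize}
\item[(a)] If $\pi\in\Pi_\psi(G)$, $\tau$ is tempered and $m(\tau,\pi)\ne0$, then $\tau\in\Pi_{\Delta\psi}(G)$.
\item[(b)] For each $\tau\in\Pi_{\Delta\psi}(G)$ there is exactly one $\pi\in\Pi_\psi(G)$ with $m(\tau,\pi)\neq0$. Call it $\pi_\psi(\tau)$. The coefficient is $\pm1$, with a sign depending only on $\pi$.
\item[(c)] There is a character $\epsilon_\psi$ of $A_\psi$ such that $\rho_{\pi_\psi(\tau)}=\epsilon_\psi\cdot\chi_\tau|_{A_\psi}$ for all $\tau\in\Pi_{\Delta\psi}(G)$.
\end{itemize}
\end{thm}

Thus the members of an Arthur packet partition a tempered $L$-packet, with some parts possibly empty. Dirac cohomology follows this partition.

\begin{thm}\label{thm-B}
For every Arthur parameter $\psi$ and every $\pi\in\Pi_\psi(G)$,
\[
H_D(\pi)\cong\bigoplus_{\tau\,:\,\pi_\psi(\tau)=\pi}H_D(\tau).
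\]
In particular,
\[
\bigoplus_{\pi\in\Pi_\psi(G)}H_D(\pi)\cong\bigoplus_{\tau\in\Pi_{\Delta\psi}(G)}H_D(\tau),
\]
and $H_D(\pi)=0$ whenever $\dim\rho_\pi>1$.
\end{thm}

The Dirac cohomology of tempered representations is known \cite{DH}. So Theorem \ref{thm-B} decides which Arthur packets contain Dirac series, and gives the total Dirac cohomology of each packet in closed form. Theorem \ref{thm-C} spells this out in the equal rank case, together with the splitting into even and odd parts.

The closest earlier results are the following. For regular integral infinitesimal character, Theorem \ref{thm-A} can be read from the character formulas of Adams and Johnson \cite{AJ}. In that case Theorem \ref{thm-B} follows from \cite{HKP}, and it parallels Arthur's description of the $(\frg,K)$-cohomology of a packet \cite[Section 9]{Ar}. The restriction \eqref{diag} is modelled on the diagonal restriction used by M\oe glin \cite{Mo} for $p$-adic classical groups. Dirac cohomology or Dirac index was computed for certain unipotent representations of classical groups in \cite{BP,DW}, and Huang \cite{Hu} related the Dirac index to elliptic characters and endoscopy.

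The key step is a multiplicity one statement for a characteristic cycle on the dual side, Proposition \ref{prop-one}. The passage from characters to Dirac cohomology uses Vogan's deformation of signatures \cite{V84,ALTV}. We do not prove that every member of the Dirac series lies in an Arthur packet, so we do not obtain a full classification.

Section \ref{sec-prelim} collects the results that we quote. Section \ref{sec-tempered} proves Theorem \ref{thm-A}, and Section \ref{sec-ds} proves Theorem \ref{thm-B}. Section \ref{sec-DI} treats equal rank groups and the Dirac index. Section \ref{sec-examples} compares the results with the tables for $E_{7(7)}$ and applies them to $E_8$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Standard modules}\label{sec-standard}
Each irreducible $\pi$ is the Langlands quotient of a standard module
\[
I(\pi)=\Ind_{MN}^G(\xi\otimes e^\nu),
\]
where $MN$ is a parabolic subgroup, $\xi$ is irreducible tempered, and $\nu$ is real and strictly dominant. The representation $\pi$ is tempered exactly when $\nu=0$, and then $I(\pi)=\pi$. The other composition factors of $I(\pi)$ have smaller $\|\nu\|$. In the Grothendieck group we write
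\[
\pi=\sum_{\pi'}m(\pi',\pi)\,I(\pi').
\]

\subsection{Geometric parameters}\label{sec-geom}
We recall \cite[Chapters 5, 6, 10, 12 and 15]{ABV}. Write $W_\bbR=\bbC^\times\cup j\bbC^\times$. A Langlands parameter $\phi$ has the form $\phi(z)=z^\Lambda\bar z^{\Ad(y)\Lambda}$ on $\bbC^\times$, where $\Lambda\in{}^\vee\frg$ is its infinitesimal character and
\[
y=\exp(\pi i\Lambda)\,\phi(j).
\]
The parameter is tempered if and only if $\Ad(y)\operatorname{Re}\Lambda=-\operatorname{Re}\Lambda$.

Let $\bG$ be the identity component of the centralizer of $\exp(2\pi i\Lambda)$ in $\dG$. Then $\sigma=\Ad(y)$ is an involution of $\bG$. Let $\bg=\bk\oplus\bs$ be its eigenspace decomposition. The eigenvalues of $\ad\Lambda$ on $\bg$ are integers. Let $\bp$ and $\bn$ be the sums of the non-negative and of the positive eigenspaces. Let $Y$ be the variety of conjugates of $\bp$ under $\bG$.

The connected component of the geometric parameter space containing $\phi$ is $\dG\times_\bK Y$, for a group $\bK$ with Lie algebra $\bk$. Its orbits correspond to the finitely many $\bK$-orbits on $Y$. Each of them is represented by a Langlands parameter with the same $y$ and with infinitesimal character $\Lambda'\in\Ad(\bG)\Lambda$. The corresponding point of $Y$ is the parabolic defined by $\Lambda'$.

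We fix a strong real form underlying $G$. All centralizers and equivariant structures are taken for the algebraic universal cover of $\dG$, and $A_\phi$, $A_\psi$ denote the component groups of the centralizers. The irreducible representations $\pi$ of the strong real forms correspond bijectively to pairs $(Q_\pi,\caV_\pi)$ of an orbit and an irreducible equivariant local system on it. The groups $A_\phi$ are abelian, so $\caV_\pi$ has rank one. It is given by a character $\chi_\pi$.

Put $d(\pi)=\dim Q_\pi$, and let $P(\pi)$ be the simple perverse sheaf attached to $(Q_\pi,\caV_\pi)$. Let $\iota$ denote the inclusion of $Q_{\pi'}$. The duality theorem \cite[Theorem 1.24]{ABV} says that
\begin{equation}\label{duality}
m(\pi',\pi)=(-1)^{d(\pi')-d(\pi)}\,\big[\,\iota_!\caV_{\pi'}[d(\pi')]:P(\pi)\,\big].
\end{equation}
Here $m(\pi',\pi)=0$ if $\pi$ and $\pi'$ belong to different strong real forms.

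\subsection{Arthur packets}\label{sec-Arthur}
Let $\psi$ be an Arthur parameter, and put
\[
\phi_\psi(w)=\psi\big(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\big).
\]
Let $Q_\psi$ be the orbit of $\phi_\psi$. For an equivariant perverse sheaf $P$, let $\mu_\psi(P)$ be the multiplicity of the conormal bundle of $Q_\psi$ in the characteristic cycle of $P$. The function $\mu_\psi$ is non-negative and additive in exact sequences. By definition \cite[Chapter 22]{ABV},
\[
\Pi_\psi(G)=\{\pi\text{ an irreducible representation of }G:\ \mu_\psi(P(\pi))>0\}.
\]
The microlocal stalk of $P$ at a generic conormal vector is a representation of $A_\psi$ of dimension $\mu_\psi(P)$, and it is exact in $P$ \cite[Chapter 24]{ABV}. For $P=P(\pi)$ this representation is $\rho_\pi$. By \cite{AIMV}, every member of $\Pi_\psi(G)$ is unitary. We use this fact only from Section \ref{sec-ds} on.

We also need Ginzburg's description of characteristic varieties \cite[Sections 2 and 3]{Gi}. Let $F\not\equiv0$ be a holomorphic function on a connected complex manifold. Then the characteristic variety of the $\mathcal D$-module $\caO[1/F]$ is the fibre over $t=0$ of the closure of
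\begin{equation}\label{Ginzburg}
\{(x,\ t\,d\log F(x),\ t): F(x)\ne0,\ t\in\bbC^\times\}.
\end{equation}

\subsection{The Dirac operator}\label{sec-Dirac}
Let $X$ be a module of finite length with real infinitesimal character $\Lambda$. On the $E_\gamma$-isotypic part of $X\otimes S_G$ we have \cite{Pa}
\begin{equation}\label{square}
D^2=\|\gamma+\rho_c\|^2-\|\Lambda\|^2 .
\end{equation}
If $X$ has an invariant Hermitian form, then $D$ is self-adjoint for the product of this form with the positive form on $S_G$. Hence, if $X$ is unitary,
\begin{equation}\label{HD-unitary}
[H_D(X):E_\gamma]=
\begin{cases}
[X\otimes S_G:E_\gamma]&\text{if }\|\gamma+\rho_c\|=\|\Lambda\|,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Signatures}\label{sec-sig}
For a module $X$ with a non-degenerate invariant Hermitian form, let $\Sig X$ be the formal $K$-character of the positive part minus that of the negative part. We fix a form on each Hermitian irreducible module, taking it positive when the module is unitary. We use three known facts.

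\smallskip
\noindent\textbf{(S1)} \cite{V07}. The restrictions to $K$ of the irreducible tempered representations with real infinitesimal character are related to the irreducible $K$-characters by a unitriangular matrix. Thus every formal $K$-character has a unique expansion in these restrictions. The coefficient $c_\tau$ of $\tau|_K$ is a finite linear combination of $K$-multiplicities.

\smallskip
\noindent\textbf{(S2)} \cite[Section 3]{V84}. Let $\pi$ be Hermitian and non-tempered, with real infinitesimal character. The modules $I_t(\pi)=\Ind_{MN}^G(\xi\otimes e^{t\nu})$, $t\ge0$, carry an analytic family of invariant Hermitian forms. Off a discrete set of $t$, the modules are irreducible and the forms are non-degenerate. At every $t$, the layers $\gr^kI_t$ of the Jantzen filtration carry non-degenerate forms. For $t>0$ the layer $\gr^0I_t$ is the Langlands quotient. The signatures just above and just below $t$ are
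\[
\Sig I_{t+}=\sum_k\Sig\gr^kI_t,\qquad \Sig I_{t-}=\sum_k(-1)^k\Sig\gr^kI_t,
\]
the second formula holding for $t>0$. Each $\Sig\gr^kI_t$ is an integer combination of the signatures of the Hermitian composition factors of that layer.

\smallskip
\noindent\textbf{(S3)} \cite{BB}, \cite[Section 18]{ALTV}. There is an integer-valued function $\ell$ on irreducible modules, the integral length, which is constant on $L$-packets. If $\pi'$ occurs in $\gr^kI_1(\pi)$, then $k\equiv\ell(\pi)-\ell(\pi')\pmod 2$.

\section{The tempered part of an Arthur packet}\label{sec-tempered}

Fix $\psi$, and use the notation of Section \ref{sec-geom} for $\phi_\psi$. Let $e,h,f$ be the image under $d\psi$ of the standard basis of $\mathfrak{sl}_2$. Since $\psi(W_\bbR)$ is bounded, we can write
\[
\psi(z)=(z/\bar z)^a(z\bar z)^{ib},\qquad z\in\bbC^\times,
\]
where $2a$ is a cocharacter and $b$ is real. Both commute with $e,h,f$. The element $\psi(j)$ negates $a$ and fixes $b,e,h,f$. Then
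\[
\Lambda=\lambda+ib,\qquad\text{where }\lambda=a+h/2 .
\]
The elements $a,e,h,f$ lie in $\bg$. The element $b$ is central in $\bg$, because $\ad\Lambda$ has real eigenvalues there. So $\bp$ and $\bn$ are also defined by $\lambda$. From the formula for $y$ we get
\begin{equation}\label{sigma}
\sigma a=-a,\qquad \sigma h=h,\qquad \sigma e=-e,\qquad \sigma f=-f .
\end{equation}

Fix a non-degenerate form $B$ on $\bg$ which is invariant under $\bG$ and $\sigma$, and is rational and positive definite on cocharacters. It identifies $T^*_\bp Y$ with $\bn$. The conormal space of $Q_\psi=\bK\cdot\bp$ at $\bp$ becomes $\bn\cap\bs$. Thus
\[
u=(\bp,e)
\]
is a conormal vector to $Q_\psi$.

\subsection{The open orbit}
Put
\[
\lambda'=a+\tfrac12(e+f)=\Ad(\exp f)\big(\lambda+\tfrac12e\big).
\]
The element $\lambda+\frac12e$ is conjugate to $\lambda$ under $\exp(\bbC e)$. Hence the parabolic defined by $\lambda'$ is $\bp_1=\exp(f)\cdot\bp$. By \eqref{sigma} we have $\sigma\lambda'=-\lambda'$, so $\sigma\bp_1$ is opposite to $\bp_1$.

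Let $U\subset Y$ be the set of parabolics $\mathbf q$ such that $\sigma\mathbf q$ is opposite to $\mathbf q$. For such $\mathbf q$ we have $\bg=\mathbf q+\sigma\mathbf q$, and therefore $\bg=\bk+\mathbf q$. So every point of $U$ has an open orbit under the identity component $\bK^0$. Since $Y$ is irreducible, $U$ is a single $\bK^0$-orbit.

\begin{lemma}\label{lem-open}
The orbit $U$ is the orbit of $\Delta\psi$. It is the only tempered orbit in $Y$.
\end{lemma}

\begin{proof}
Realize $\delta$ inside $SL(2,\bbC)$ by
\[
\delta(z)=(z/\bar z)^{(e+f)/2},\qquad \delta(j)=\exp\big(-\pi i(e+f)/2\big)\exp(\pi ih/2).
\]
Then $\Delta\psi$ has infinitesimal character $\lambda'+ib$, and
\[
\exp\big(\pi i(\lambda'+ib)\big)\,\Delta\psi(j)=\exp\big(\pi i(a+ib)\big)\,\psi(j)\exp(\pi ih/2)=y .
\]
So $\Delta\psi$ corresponds to the point $\bp_1\in U$. For any tempered parameter in this component, $\sigma$ negates the real part of the infinitesimal character. The corresponding parabolic therefore lies in $U$.
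\end{proof}

Next we write down an equation for the complement of $U$. Let $\bP_1\subset\bG$ be the parabolic subgroup with Lie algebra $\bp_1$. Since $\lambda'$ is rational, $N\cdot B(\lambda',\cdot)$ is the differential of a character $\varpi$ of $\bP_1$ for some integer $N>0$. Let $V$ be the irreducible $\bG$-module with highest weight $\varpi$, and let $v$ be a highest weight vector. Let $v^*\in V^*$ be the vector of weight $-\varpi$ with $\langle v^*,v\rangle=1$. The lines through $v$ and $v^*$ have stabilizers $\bP_1$ and $\sigma\bP_1$. Put
\[
\Phi(g)=\langle\sigma(g)v^*,\,gv\rangle,\qquad g\in\bG .
\]
Because $\sigma\lambda'=-\lambda'$, we have
\[
\Phi(kgp)=\varpi(p)^2\,\Phi(g),\qquad k\in\bK^0,\ p\in\bP_1 .
\]
Moreover, $\Phi(g)\neq0$ exactly when $\sigma(g)^{-1}g$ lies in the big cell $(\sigma\bP_1)\bP_1$. This happens exactly when $g\cdot\bp_1\in U$. So $Y\setminus U$ is a divisor or empty, and the inclusion $\iota:U\to Y$ is affine. In particular, $\iota_!\caV[\dim Y]$ is perverse for every local system $\caV$ on $U$.

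For $Z\in\bg$,
\[
\frac{d}{ds}\Big|_{s=0}\Phi(\exp sZ)=\langle v^*,(Z-\sigma Z)v\rangle=2N\,B(\lambda',Z).
\]
Choose a holomorphic section of $g\mapsto g\cdot\bp_1$ near the point $\bp$, and let $F$ be the pull-back of $\Phi$ by this section. Then $F$ is a local equation for $Y\setminus U$. Let $v_Z$ be the vector field on $Y$ generated by $Z$. The last two displayed formulas show that, at a point $x=k\cdot\bp_1$ near $\bp$ with $k\in\bK^0$,
\begin{equation}\label{dlog}
(v_Z\log F)(x)=2N\,B(\Ad(k)\lambda',Z)+b_Z(x).
\end{equation}
The function $b_Z$ comes from the choice of section, and it is holomorphic on a full neighbourhood of $\bp$.

\subsection{The conormal variety}
Let $\mathcal Z\subset T^*Y$ be the scheme defined by the symbols of the vector fields $v_Z$, $Z\in\bk$. It is the zero fibre of the moment map $T^*Y\to\bk^*$. As a set, it is the union of the conormal bundles of the $\bK$-orbits.

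\begin{lemma}\label{lem-smooth}
Near $u$, the scheme $\mathcal Z$ is smooth and equal to the conormal bundle of $Q_\psi$.
\end{lemma}

\begin{proof}
We first show that $[\bk\cap\bp,e]=\bn\cap\bs$; compare \cite[Proposition 22.9]{ABV}. The commuting elements $\lambda$ and $\sigma\lambda=-a+h/2$ have integer eigenvalues on $\bg$. Let $\bg(i,i')$ be their joint eigenspaces. Then
\[
\bp\cap\sigma\bp=\bigoplus_{i,i'\ge0}\bg(i,i'),\qquad \bn\cap\sigma\bn=\bigoplus_{i,i'\geq1}\bg(i,i').
\]
The element $h$ acts on $\bg(i,i')$ by $i+i'$. By $\mathfrak{sl}_2$-theory, $\ad e$ maps $\bg(i-1,i'-1)$ onto $\bg(i,i')$ whenever $i+i'>0$. So any $z\in\bn\cap\bs$, which lies in $\bn\cap\sigma\bn$, can be written as $[x,e]$ with $x\in\bp\cap\sigma\bp$. Applying $\sigma$ gives $z=[\sigma x,e]$. Hence $z=[\frac12(x+\sigma x),e]$, and the claim follows.

The $\bK$-orbit of $u$ is therefore open in the conormal bundle, and has dimension $\dim Y$. The rank of a moment map at a point equals the dimension of the orbit of that point. So the tangent space of $\mathcal Z$ at $u$ has dimension $\dim Y$. Since $\mathcal Z$ contains the conormal bundle, which is smooth of this dimension, the lemma follows.
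\end{proof}

\subsection{Multiplicity one}

\begin{prop}\label{prop-one}
For every equivariant local system $\caV$ of rank one on $U$,
\[
\mu_\psi\big(\iota_!\caV[\dim Y]\big)=1 .
\]
\end{prop}

\begin{proof}
The characteristic cycle of a complex depends only on the Euler characteristics of its stalks. So we may assume that $\caV$ is constant. The cycle is also unchanged by Verdier duality. Near $\bp$ it is therefore the characteristic cycle of $\caO[1/F]$. We bound its multiplicity at $u$ from both sides.

\emph{Upper bound.} For large $n$, the $\mathcal D$-module $\caO[1/F]$ is generated near $\bp$ by $F^{-n}$. Let $Z\in\bk$. Then $B(\Ad(k)\lambda',Z)=0$ in \eqref{dlog}, since $\Ad(k)\lambda'\in\bs$. Hence
\[
(v_Z+nb_Z)F^{-n}=0 .
\]
Give $\caO[1/F]$ the good filtration generated by $F^{-n}$. The associated graded module is cyclic, and it is killed by the symbols of these $v_Z$. So it is a quotient of $\caO_{\mathcal Z}$. By Lemma \ref{lem-smooth}, the multiplicity is at most one.

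\emph{Lower bound.} For $t>0$ put $k_t=\exp(-\frac12(\log t)h)$. This element lies in $\bK^0$ by \eqref{sigma}. The points
\[
x_t=k_t\cdot\bp_1=\exp(tf)\cdot\bp
\]
lie in $U$, and they tend to $\bp$ as $t\to0$. Moreover,
\[
t\Ad(k_t)\lambda'=ta+\tfrac12(e+t^2f)\longrightarrow\tfrac12e .
\]
By \eqref{dlog}, the covector $t\,d\log F(x_t)$ tends to $(\bp,Ne)$. By \eqref{Ginzburg}, this limit lies in the characteristic variety of $\caO[1/F]$. That variety is conic, so it contains $u$. It is a union of closures of conormal bundles of $\bK^0$-orbits. By Lemma \ref{lem-smooth}, the only one of these passing through $u$ comes from $Q_\psi$. So the multiplicity is at least one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
(a) If $\pi\in\Pi_\psi(G)$, then $Q_\psi$ lies in the closure of $Q_\pi$. So $Q_\pi$ is in the component $Y$. If $m(\tau,\pi)\ne0$, then $Q_\tau$ is in the same component, by \eqref{duality}. If $\tau$ is tempered, Lemma \ref{lem-open} gives $Q_\tau=U$, that is, $\tau\in\Pi_{\Delta\psi}(G)$.

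(b) Let $\tau\in\Pi_{\Delta\psi}(G)$. The complex $\iota_!\caV_\tau[\dim Y]$ is perverse. By \eqref{duality}, its composition factors are the $P(\pi)$, for $\pi$ a representation of $G$, with multiplicities
\[
(-1)^{\dim Y-d(\pi)}m(\tau,\pi)=|m(\tau,\pi)| .
\]
Applying $\mu_\psi$ and Proposition \ref{prop-one}, we obtain
\[
\sum_{\pi\in\Pi_\psi(G)}|m(\tau,\pi)|\,\dim\rho_\pi=1 .
\]
So exactly one term is non-zero. For that term $\dim\rho_\pi=1$ and $m(\tau,\pi)=(-1)^{\dim Y-d(\pi)}$.

(c) By (b) and exactness, $\rho_{\pi_\psi(\tau)}$ is the microlocal stalk of $\iota_!\caV_\tau[\dim Y]$ at $u$. Let $\epsilon_\psi$ be the microlocal stalk of $\iota_!\bbC_U[\dim Y]$. It is a character, by Proposition \ref{prop-one}.

The equivariant structure on $\caV_\tau$ factors through a finite cover of $\dG$. In that cover, represent a given element of $A_\psi$ by an element $s$ of finite order centralizing $\psi$. Let $Y'$ be the component through $\bp$ of the fixed locus of $s$. By the Lefschetz formula for microlocal stalks \cite[Theorem 25.8]{ABV}, the trace of $s$ on the microlocal stalk of a complex $C$ at $u$ depends only on the function $x\mapsto\tr(s,C_x)$ on $Y'$, and it is linear in this function.

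The variety $Y'$ is smooth and connected. It contains $\bp_1$, because $s$ fixes the curve $\exp(tf)\cdot\bp$ pointwise. So $Y'\cap U$ is connected, and $s$ acts on all the stalks of $\caV_\tau$ over it by the scalar $\chi_\tau(s)$. The function attached to $\iota_!\caV_\tau$ is thus $\chi_\tau(s)$ times the function attached to $\iota_!\bbC_U$. This gives $\rho_{\pi_\psi(\tau)}(s)=\chi_\tau(s)\epsilon_\psi(s)$.
\end{proof}

\section{Dirac series in an Arthur packet}\label{sec-ds}

We now pass from characters to Dirac cohomology. The idea is to expand a signature in standard modules twice, once just above the given parameter and once just below it. The first expansion computes Dirac cohomology. The second computes the coefficients $m(\tau,\pi)$.

The following lemma is a form of Vogan's signature theorem \cite{V84}. We include the short proof.

\begin{lemma}\label{lem-small}
Let $\tau$ be irreducible tempered with real infinitesimal character $\Lambda$. Let $\pi$ be irreducible Hermitian, with real infinitesimal character of norm less than $\|\Lambda\|$. Then $c_\tau(\Sig\pi)=0$.
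\end{lemma}

\begin{proof}
Write $I(\pi)=\Ind_{MN}^G(\xi\otimes e^\nu)$, and let $\kappa(\pi)$ be the norm of the infinitesimal character of $\xi$. The infinitesimal character of $I_t(\pi)$ has squared norm $\kappa(\pi)^2+t^2\|\nu\|^2$. Only finitely many values of $\kappa$ lie below $\|\Lambda\|$, so we may use descending induction on $\kappa$.

If $\pi$ is tempered, then $\Sig\pi=\pi|_K$ and $\pi\neq\tau$, so the claim holds. Otherwise consider $I_t(\pi)$ for $0<t\le1$. Each composition factor other than the Langlands quotient has larger $\kappa$, and has infinitesimal character of norm less than $\|\Lambda\|$. By induction, $c_\tau$ kills the signatures of the layers $\gr^kI_t$ with $k>0$. So (S2) gives
\[
c_\tau(\Sig\pi)=c_\tau(\Sig I_{0+}(\pi)).
\]
The composition factors of $I_0(\pi)$ are tempered, with real infinitesimal character of norm $\kappa(\pi)<\|\Lambda\|$. By (S2) at $t=0$, the right side is zero.
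\end{proof}

\begin{prop}\label{prop-HD}
Let $\pi$ be irreducible unitary with real infinitesimal character $\Lambda$. For every $\gamma$,
\[
[H_D(\pi):E_\gamma]=\sum_{\tau}(-1)^{\ell(\pi)-\ell(\tau)}\,m(\tau,\pi)\,[H_D(\tau):E_\gamma],
\]
where $\tau$ runs over the irreducible tempered representations with infinitesimal character $\Lambda$.
\end{prop}

\begin{proof}
By \eqref{HD-unitary} we may assume $\|\gamma+\rho_c\|=\|\Lambda\|$. Let $\mathcal H$ be the finite set of Hermitian irreducible modules with infinitesimal character $\Lambda$. For tempered $\eta\in\mathcal H$ put $I_t(\eta)=\eta$ for all $t$. For the other $\eta$, normalize the forms on $I_t(\eta)$ so that $\gr^0I_1(\eta)$ carries the chosen form on $\eta$.

By (S2) and (S3), there is a unitriangular integer matrix $A$ such that
\begin{align*}
\Sig I_{1+}(\eta)&=\sum_{\eta'\in\mathcal H}A(\eta,\eta')\Sig\eta',\\
\Sig I_{1-}(\eta)&=\sum_{\eta'\in\mathcal H}(-1)^{\ell(\eta)-\ell(\eta')}A(\eta,\eta')\Sig\eta' .
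\end{align*}
Let $n(\eta)=A^{-1}(\pi,\eta)$. Since $\Sig\pi=\pi|_K$, inverting gives
\begin{align}
\pi|_K&=\sum_{\eta\in\mathcal H}n(\eta)\Sig I_{1+}(\eta),\label{above}\\
\pi|_K&=\sum_{\eta\in\mathcal H}(-1)^{\ell(\pi)-\ell(\eta)}n(\eta)\Sig I_{1-}(\eta).\label{below}
\end{align}

Tensor \eqref{above} with $S_G$ and take the multiplicity of $E_\gamma$. Suppose that $\eta$ is not tempered. For $t>1$, the infinitesimal character of $I_t(\eta)$ has norm greater than $\|\Lambda\|$. By \eqref{square}, $D^2=-c$ with $c>0$ on the $E_\gamma$-isotypic part of $I_t(\eta)\otimes S_G$. Since $D$ is self-adjoint, $\langle Dx,Dx\rangle=-c\langle x,x\rangle$ there. So $D$ is a bijection that reverses the sign of the form, and the signature of this isotypic part is zero. Only the tempered terms remain, and \eqref{HD-unitary} gives
\begin{equation}\label{first}
[H_D(\pi):E_\gamma]=\sum_\tau n(\tau)\,[H_D(\tau):E_\gamma].
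\end{equation}

Now apply $c_\tau$ to \eqref{below}. If $\eta$ is not tempered, then $c_\tau(\Sig I_{1-}(\eta))=0$ by Lemma \ref{lem-small}. Therefore
\[
c_\tau(\pi|_K)=(-1)^{\ell(\pi)-\ell(\tau)}n(\tau).
\]
On the other hand, $\pi|_K=\sum_{\pi'}m(\pi',\pi)I(\pi')|_K$. If $\pi'$ is not tempered, then $I(\pi')|_K=I_0(\pi')|_K$, and the infinitesimal character of $I_0(\pi')$ has norm less than $\|\Lambda\|$. So $c_\tau(\pi|_K)=m(\tau,\pi)$. Substituting the resulting value of $n(\tau)$ into \eqref{first} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
If the infinitesimal character is not real, both sides vanish by \cite{HP}. Otherwise $\pi$ is unitary by \cite{AIMV}, and Proposition \ref{prop-HD} applies. By Theorem \ref{thm-A}, the tempered $\tau$ with $m(\tau,\pi)\ne0$ are those with $\pi_\psi(\tau)=\pi$. For all of them $m(\tau,\pi)$ is the same sign. They lie in one $L$-packet, so they also have the same $\ell(\tau)$. Hence
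\[
[H_D(\pi):E_\gamma]=\pm\sum_{\tau\,:\,\pi_\psi(\tau)=\pi}[H_D(\tau):E_\gamma].
\]
The left side is non-negative, so the formula holds with the plus sign. The remaining statements follow from Theorem \ref{thm-A}(b) and (c).
\end{proof}

\section{Dirac index}\label{sec-DI}

In this section $G$ is the group of real points of a simply connected semisimple group, and $\operatorname{rank}G=\operatorname{rank}K$. Then $G$ is connected and $\dG$ is adjoint. The splitting $S_G=S_G^+\oplus S_G^-$ gives $H_D=H_D^+\oplus H_D^-$, and the \emph{Dirac index} is
\[
\DI(\pi)=H_D^+(\pi)-H_D^-(\pi)=\pi\otimes S_G^+-\pi\otimes S_G^- .
\]

Fix a Cartan subalgebra $\frt\subset\frk$ and positive systems $\Delta^+(\frk,\frt)\subset\Delta^+(\frg,\frt)$. Let $W^1$ be the set of Weyl group elements $w$ such that $w\Delta^+(\frg,\frt)$ contains $\Delta^+(\frk,\frt)$. Let $l(w)$ be the length of $w$. For a dominant integral weight $\Lambda$, put
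\[
W^1(\Lambda)=\{w\in W^1: w\Lambda\text{ is regular for }\Delta(\frk,\frt)\}.
\]
Let $r$ be the number of simple roots orthogonal to $\Lambda$. If $w\in W^1(\Lambda)$, then all the roots orthogonal to $w\Lambda$ are non-compact. A root which is a sum of two non-compact roots is compact, so these roots form a system of type $A_1^r$. Hence the stabilizer $W_\Lambda$ is $(\bbZ/2)^r$, and $W^1(\Lambda)$ is a union of cosets $wW_\Lambda$.

For $w\in W^1(\Lambda)$, let $\tau_w$ be the limit of discrete series attached to $w\Lambda$ and $w\Delta^+(\frg,\frt)$. By \cite{DH}, the $\tau_w$, as $\Lambda$ and $w$ vary, are exactly the irreducible tempered representations with non-zero Dirac cohomology. They are pairwise inequivalent, and $H_D(\tau_w)=E_{w\Lambda-\rho_c}$. With a suitable labelling of $S_G^\pm$,
\[
\DI(\tau_w)=(-1)^{l(w)}E_{w\Lambda-\rho_c}.
\]
The limits of discrete series with infinitesimal character $\Lambda$ form one $L$-packet. For its parameter, $\Ad(y)$ is a \emph{Chevalley involution}: it acts by $-1$ on a Cartan subalgebra of ${}^\vee\frg$.

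\begin{thm}\label{thm-C}
Let $\psi$ be an Arthur parameter with infinitesimal character $\Lambda$, and put $y=\exp(\pi i\Lambda)\psi(j)$. Then $\Pi_\psi(G)$ contains a member of the Dirac series if and only if the following three conditions hold:
\begin{itemize}
\item[(i)] $\Lambda$ is integral;
\item[(ii)] $\Ad(y)$ is a Chevalley involution;
\item[(iii)] $W^1(\Lambda)$ is non-empty, where $\Lambda$ is taken dominant.
\end{itemize}
In that case the sets $W(\pi)=\{w\in W^1(\Lambda):\pi_\psi(\tau_w)=\pi\}$, for $\pi\in\Pi_\psi(G)$, partition $W^1(\Lambda)$, and
\[
H_D(\pi)\cong\bigoplus_{w\in W(\pi)}E_{w\Lambda-\rho_c}.
\]
For each $\pi$ there is a sign $\varepsilon(\pi)$ such that the summand indexed by $w$ lies in $H_D^+(\pi)$ exactly when $(-1)^{l(w)}=\varepsilon(\pi)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-B}, the packet meets the Dirac series exactly when $\Pi_{\Delta\psi}(G)$ contains some $\tau_w$. This forces (i) and (iii). It also forces (ii), since $\Delta\psi$ has the same $y$ as $\phi_\psi$.

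Conversely, assume (i)--(iii). Then $\bG=\dG$. The Chevalley involutions form a single conjugacy class, and $y$ is determined by $\Ad(y)$. So the parameter of the limits of discrete series lies in the component of $\phi_\psi$. It is tempered, hence equal to $\Delta\psi$ by Lemma \ref{lem-open}. Theorem \ref{thm-B} now gives the formula for $H_D(\pi)$.

The Dirac index is additive, and it vanishes on modules induced from proper parabolic subgroups. By Theorem \ref{thm-A},
\[
\DI(\pi)=\sum_\tau m(\tau,\pi)\DI(\tau)=\varepsilon(\pi)\sum_{w\in W(\pi)}(-1)^{l(w)}E_{w\Lambda-\rho_c}
\]
for a sign $\varepsilon(\pi)$. We now know both the sum and the difference of $H_D^+(\pi)$ and $H_D^-(\pi)$, and the last assertion follows.
\end{proof}

Following \cite{DDW}, we say that \emph{cancellation} happens for $\pi$ if $H_D^+(\pi)$ and $H_D^-(\pi)$ share a $\frk$-type. The \emph{spin lowest $K$-types} of a member of the Dirac series are the $K$-types that contribute to its Dirac cohomology.

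\begin{cor}\label{cor-cancel}
Suppose that $\Pi_\psi(G)$ meets the Dirac series, and let $\pi\in\Pi_\psi(G)$.
\begin{itemize}
\item[(a)] Each $E_{w\Lambda-\rho_c}$ with $w\in W^1(\Lambda)$ occurs exactly $2^r$ times in the total Dirac cohomology of the packet.
\item[(b)] Every spin lowest $K$-type of $\pi$ has multiplicity at most $2^r$.
\item[(c)] Cancellation happens for $\pi$ if and only if $W(\pi)$ contains two elements of one coset $wW_\Lambda$ whose lengths have opposite parity.
\item[(d)] If $r\ge1$ and $\pi$ is the only member of the Dirac series in its packet, then cancellation happens and $\DI(\pi)=0$.
\end{itemize}
\end{cor}

\begin{proof}
Two elements of $W^1(\Lambda)$ give the same $\frk$-type exactly when they lie in one coset of $W_\Lambda$. This proves (a) and (c). By \eqref{HD-unitary}, a spin lowest $K$-type of multiplicity $n$ contributes at least $n$ copies of some $E_\gamma$ to $H_D(\pi)$. So (b) follows from (a). In (d) we have $W(\pi)=W^1(\Lambda)$, and each coset has as many elements of even length as of odd length.
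\end{proof}

\section{The groups $E_{7(7)}$, $E_{8(8)}$ and $E_{8(-24)}$}\label{sec-examples}

We write weights in the basis of fundamental weights, in Bourbaki's order. Data on nilpotent orbits are taken from \cite{CM}.

\begin{example}
Let $G=E_{7(7)}$. Let $\psi$ be trivial on $W_\bbR$, with $SL(2,\bbC)$ of type $E_7(a_1)$. Then $\Lambda=[1,1,1,0,1,1,1]$ and $r=1$. Under this $SL(2,\bbC)$, the Lie algebra ${}^\vee\frg$ splits into summands of dimensions
\[
3,\ 7,\ 11,\ 11,\ 15,\ 17,\ 19,\ 23,\ 27 .
\]
So $y=\exp(\pi ih/2)$ has trace $-7$, and it acts as a Chevalley involution.

Here $|W^1|=72$, and $70$ of the $126$ roots are non-compact. Thus
\[
|W^1(\Lambda)|=72\cdot\frac{70}{126}=40 .
\]
By Theorem \ref{thm-C}, the Dirac cohomology of the packet consists of $20$ distinct $\frk$-types, each occurring twice. The packet contains the minimal representation. In \cite[Section 5]{DDW}, its Dirac cohomology is computed from its $K$-types. The result is $2+18$ distinct types, each occurring twice with opposite parities. So the minimal representation carries all the Dirac cohomology of its packet, and its cancellation is an instance of Corollary \ref{cor-cancel}(d).

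Now take $\Lambda=[1,0,0,1,0,1,0]$, which is conjugate to $\rho_c$. Then $r=4$, and $W^1(\Lambda)$ is a single coset. Every packet with this infinitesimal character that satisfies (ii) carries exactly $16$ copies of the trivial $\frk$-type. The six special unipotent entries at this $\Lambda$ in the tables of \cite{DDW} carry $8,8,4,4,4,4$ copies, a total of $2\cdot16$.
\end{example}

\begin{example}
Let $G$ be $E_{8(8)}$ or $E_{8(-24)}$. Let $L$ be the $E_8$ lattice, and let $q(x)=\frac12\|x\|^2 \bmod 2$ on $L/2L$. The $135$ non-zero classes with $q=0$ form one Weyl group orbit and give the Chevalley involutions. The $120$ classes with $q=1$ form another orbit and give the Cartan involutions of $E_{8(-24)}$.

Suppose that the simple roots $\beta_1,\dots,\beta_r$ orthogonal to $\Lambda$ are mutually orthogonal, with $r\geq1$. Then $W^1(\Lambda)$ is in bijection with the set of $x$ in the relevant orbit for which every $\langle x,\beta_i\rangle$ is odd. These parity conditions define an affine subspace of $L/2L$ with $2^{8-r}$ elements, which does not contain $0$.

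For every $v$ we have $\sum_x(-1)^{q(x)+\langle x,v\rangle}=16(-1)^{q(v)}$. Also, $q(\sum_{i\in J}\beta_i)\equiv|J|$. Hence the sum of $(-1)^{q(x)}$ over the affine subspace is
\[
2^{-r}\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}\cdot16\,(-1)^{|J|}=16 .
\]
It follows that
\[
|W^1(\Lambda)|=2^{7-r}+8\ \text{ for }E_{8(8)},\qquad |W^1(\Lambda)|=2^{7-r}-8\ \text{ for }E_{8(-24)} .
\]
These are the numbers of irreducible summands in the total Dirac cohomology of any packet with infinitesimal character $\Lambda$ that satisfies (ii).

If $\psi$ is trivial on $W_\bbR$, then (ii) says that $\Lambda\notin2L$ and that $4$ divides $\|\Lambda\|^2$. Table \ref{table-E8} lists four special unipotent packets to which this applies.
\end{example}

\begin{table}[h]
\centering
\caption{Number of summands in the total Dirac cohomology}
\label{table-E8}
\begin{tabular}{lccccc}
$SL(2,\bbC)$ & $\Lambda$ & $\|\Lambda\|^2$ & $r$ & $E_{8(8)}$ & $E_{8(-24)}$\\
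\hline
$E_8(a_1)$ & $[1,1,1,0,1,1,1,1]$ & $380$ & $1$ & $72$ & $56$\\
$E_8(a_2)$ & $[1,1,1,0,1,0,1,1]$ & $260$ & $2$ & $40$ & $24$\\
$E_8(a_3)$ & $[1,0,0,1,0,1,1,1]$ & $200$ & $3$ & $24$ & $8$\\
$E_8(a_4)$ & $[1,0,0,1,0,1,0,1]$ & $140$ & $4$ & $16$ & $0$
\end{tabular}
\end{table}

We close with two remarks.

\begin{rmk}
(a) The paper \cite{DDW} asks what multiplicities of spin lowest $K$-types mean for automorphic forms. Let $G$ be as in Section \ref{sec-DI}, and let $\Gamma\subset G$ be a cocompact torsion-free lattice. Write $m_\Gamma(\pi)$ for the multiplicity of $\pi$ in $L^2(\Gamma\backslash G)$. The harmonic spinors on $\Gamma\backslash G/K$ twisted by $E_\gamma^*$ form a space of dimension $\sum_\pi m_\Gamma(\pi)[H_D(\pi):E_\gamma]$. By Theorem \ref{thm-C}, a packet satisfying (i)--(iii) contributes
\[
\sum_{w\in W^1(\Lambda),\ w\Lambda=\gamma+\rho_c}m_\Gamma\big(\pi_\psi(\tau_w)\big).
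\]
There is one term for each limit of discrete series. A multiple spin lowest $K$-type only means that several of these terms belong to the same representation.

(b) Theorem \ref{thm-A}(c) makes the partition explicit, up to the fixed twist $\epsilon_\psi$, whenever the members of $\Pi_\psi(G)$ are distinguished by their characters $\rho_\pi$. In general it determines the Dirac cohomology of the sum of the members with a given $\rho_\pi$. We have no closed rule for separating those members.
\end{rmk}

\end{document}
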